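# A short proof of Yang's Trudinger–Moser inequality involving Gaussian curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Yang proved, by blow-up analysis, a sharp Trudinger–Moser inequality on a closed surface for functions orthogonal to the Gaussian curvature, with energy $\int(|\nabla u|^2-\alpha u^2)$. We give a short direct proof, at the critical exponent $4\pi$ and for the full range of $\alpha$. It consists of one linear estimate and the Cauchy–Schwarz inequality applied to two level sets of $u$. No Trudinger–Moser inequality, critical or subcritical, is assumed. In a separate section we use the same two lemmas to reprove the existence of extremals.

## 1. Introduction

Let $(\Sigma,g)$ be a smooth, compact, connected Riemannian surface without boundary. Integrals are taken over $\Sigma$ with respect to area unless indicated otherwise, and $|E|$ is the area of $E$. Fix $K\in L^2(\Sigma)$ with $\int K\ne0$, and put
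$$
H=\Big\{u\in W^{1,2}(\Sigma):\int Ku=0\Big\},\qquad 
\lambda=\inf_{u\in H\setminus\{0\}}\frac{\int|\nabla u|^2}{\int u^2}.
$$

**Theorem 1.** *Let $\alpha<\lambda$. Then*
$$
S_\gamma=\sup\Big\{\int e^{\gamma u^2}\;:\;u\in H,\ \int|\nabla u|^2-\alpha\int u^2\le1\Big\}
$$
*is finite if and only if $\gamma\le4\pi$.*

If $K$ is the Gaussian curvature, then $\int K=2\pi\chi(\Sigma)$ by Gauss–Bonnet. The hypothesis becomes $\chi(\Sigma)\neq0$, and Theorem 1 is exactly the main theorem of Yang [17, Theorem 1].

### Previous results and proofs

The exponent $4\pi$ is due to Moser [14]. The case $K=1$, $\alpha=0$ of Theorem 1 is due to Fontana [8], and the case $K=1$, $\alpha<\lambda$ to Yang [16]. Tintarev [15] proved planar inequalities with a subtracted potential term. There are three established methods for such critical inequalities.

* **Blow-up analysis** [11, 16, 17]. This gives the only proof I know of in the literature for the curvature case. Yang uses Fontana's inequality to construct subcritical maximizers. He rescales them and identifies the limit by the Chen–Li classification [7]. He then proves convergence to a Green function away from the blow-up point, by adapting several lemmas from earlier papers. Finally he applies the Carleson–Chang concentration estimate [6].
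* **Symmetrization** [13, 14, 15]. This uses a Pólya–Szegő inequality, sharp isoperimetric information, and a one-dimensional lemma of Moser or Adams.
* **Adams' method** [1, 8, 9]. This uses a sharp representation of $u$ in terms of its gradient, O'Neil's rearrangement lemma, and the Adams–Garsia lemma.

### What is new

The contribution is the proof in Section 2. It uses no maximizers, blow-up, rearrangement or isoperimetric inequality, and it quotes no exponential integrability theorem. Its analytic inputs are $L^2$ regularity for the Laplacian and the formula for $\Delta\log r$. In particular, it reproves Fontana's inequality on surfaces along the way.

The key step is Lemma 3, which obtains the critical inequality from a sup-norm bound for the Green operator. The constraint and the term $\alpha\int u^2$ change that bound only by an additive constant, so they cause no further difficulty. This is also why any $K\in L^2$ with nonzero integral is allowed.

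Two older ideas lie behind the argument. Counting the levels at which $u$ is nearly extremal is the strategy of Moser's lemma and of the Adams–Garsia lemma [1, 14]. Pairing a function with potentials of its own level sets is familiar from Hansson's proof of the capacitary strong type inequality; see [2, Chapter 7].

Section 3 reproves Yang's companion result that the supremum is attained. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

### 2.1. Setting

We write $d$ for the distance, $B_r(x)$ for geodesic balls, $\|\cdot\|_q$ for $L^q$ norms, and $\Delta=-\operatorname{div}\nabla$. In this section the constants $C$ depend only on $(\Sigma,g)$, $K$ and $\alpha$.

Multiply $K$ by a constant so that $\int K=1$. Then $\phi-\int K\phi\in H$ for every $\phi\in W^{1,2}$. On $H$ put
$$
\langle u,v\rangle=\frac1{4\pi}\int(\nabla u\cdot\nabla v-\alpha uv),\qquad \|u\|^2=\langle u,u\rangle .
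$$
We have $(\lambda-\alpha)\|u\|_2^2\le4\pi\|u\|^2$ and $\|\nabla u\|_2^2=4\pi\|u\|^2+\alpha\|u\|_2^2$. Hence $\|\cdot\|$ is equivalent to the $W^{1,2}$ norm, and $H$ is a Hilbert space. Rescaling $u$ by the factor $\sqrt{4\pi}$ gives
$$
S_{4\pi\beta}=\sup_{u\in H,\ \|u\|\le1}\int e^{\beta u^2}.
$$

For $f\in L^2$, the Riesz representation theorem defines $Tf\in H$ by
$$
\langle Tf,v\rangle=\int fv\qquad\text{for all }v\in H.
$$
Thus $\|Tf\|_2\le C\|f\|_2$ and $\int f\,Th=\langle Tf,Th\rangle=\int h\,Tf$.

We use two textbook facts; see [3, Chapters 2–4].

**(A)** If $z\in L^2$ and $\Delta z\in L^2$ in the sense of distributions, then
$$
\|z\|_{C^{0,1/2}}\le C(\|z\|_2+\|\Delta z\|_2).
$$
This is $W^{2,2}$ regularity followed by the Sobolev embedding. In this section we need only the resulting bound on $\|z\|_\infty$.

**(B)** Let $\eta:[0,\infty)\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $[0,\min(1,\operatorname{inj}\Sigma))$. Put
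$$
P(x,y)=\eta(d(x,y))\,\log d(x,y)^{-2}.
$$
Then $\Delta_xP(x,y)=4\pi\delta_y+R(x,y)$, with $R$ bounded on $\Sigma\times\Sigma$. This follows from Green's formula, because $\Delta\phi(r)=-\phi''-(r^{-1}+O(r))\phi'$ in geodesic polar coordinates, uniformly in the centre.

Write $Pf(x)=\int P(x,y)f(y)\,dy$. Since $\sup_y\|P(\cdot,y)\|_2<\infty$, fact (B) gives
$$
\|Pf\|_2+\|\Delta Pf-4\pi f\|_2\le C\|f\|_1 .\tag{1}
$$

### 2.2. The linear estimate

**Lemma 2.** *For all $f\in L^2$,*
$$
\|Tf-Pf\|_{C^{0,1/2}}\le C\|f\|_1.\tag{2}
$$
*Consequently there is a constant $A>0$ such that, whenever $|E|>0$ and $|f|\le \mathbf 1_E/|E|$,*
$$
\|Tf\|_\infty\le\log\frac A{|E|}.\tag{3}
$$

*Proof.* Put $w=Tf$ and $h=4\pi f+\alpha w$, so that $\int\nabla w\cdot\nabla v=\int hv$ for $v\in H$. Taking $v=\phi-\int K\phi$ with $\phi$ smooth gives $\Delta w=h-K\int h$. Hence
$$
\|\Delta w-4\pi f\|_2\le C(\|f\|_1+\|w\|_2).\tag{4}
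$$
By (4) and (A), $T$ is bounded from $L^2$ to $L^\infty$. Therefore
$$
\|w\|_2^2=\int f\,Tw\le C\|f\|_1\|w\|_2,
$$
so $\|w\|_2\le C\|f\|_1$. Now (1) and (4) show that $z=w-Pf$ satisfies $\|z\|_2+\|\Delta z\|_2\le C\|f\|_1$. Fact (A) gives (2).

For (3), put $s=|E|^{1/2}$. Then
$$
0\le P(x,y)\le\log\frac1{|E|}+2\log^+\frac s{d(x,y)}+C,
$$
and
$$
\int\log^+\frac s{d(x,y)}\,dy=\int_0^s|B_t(x)|\,\frac{dt}t\le Cs^2=C|E|.
$$
So $|Pf|\le\log(1/|E|)+C$, and (3) follows from (2). ∎

### 2.3. Two level sets

Let $u\in H$ with $\|u\|\le1$. For integers $k\ge1$ put
$$
E_k=\{k\le u^2<k+1\},\qquad\text{and define } t_k\text{ by}\quad |E_k|=Ae^{-k-t_k}.
$$
Here $t_k=+\infty$ if $|E_k|=0$. The set $E_k$ contributes at most $Ae^{1-t_k}$ to $\int e^{u^2}$, so we must show that $t_k$ is rarely small.

**Lemma 3.** *We have $t_k\ge0$ for all $k$. If $1\le n\le j\le k$ and $t_j,t_k\le n$, then $k\le j+8n$.*

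*Proof.* We may ignore indices with $|E_k|=0$. Put $f_k=\operatorname{sgn}(u)\mathbf 1_{E_k}/|E_k|$ and $w_k=Tf_k$. By the definition of $T$ and by (3), for all $j$ and $k$,
$$
\langle u,w_k\rangle=\int uf_k\ge\sqrt k,\qquad
\langle w_j,w_k\rangle=\int w_jf_k\le\|w_j\|_\infty\le j+t_j .
$$
The Cauchy–Schwarz inequality gives $k\le\|w_k\|^2\le k+t_k$, so $t_k\geq 0$. If $t_j,t_k\le n$, it also gives
$$
(\sqrt j+\sqrt k)^2\le\langle u,w_j+w_k\rangle^2\le\|w_j+w_k\|^2\le3(j+n)+(k+n).
$$
This says that $\sqrt{jk}\le j+2n$. If $j\geq n$, then $k\le j+4n+4n^2/j\le j+8n$. ∎

### 2.4. The inequality

Let $n\geq1$ be an integer. By Lemma 3, at most $(n-1)+(8n+1)=9n$ indices $k$ satisfy $t_k\le n$. Group the indices according to the integer $n$ with $n-1\le t_k<n$. For every integer $N\ge0$ we get
$$
\sum_{k:\ t_k\ge N}\int_{E_k}e^{u^2}\ \le\ \varepsilon_N:=9A\sum_{n>N}ne^{2-n}.\tag{5}
$$
Take $N=0$ and add the contribution of $\{u^2<1\}$:
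$$
\int e^{u^2}\le e|\Sigma|+\varepsilon_0\le e|\Sigma|+62A .
$$
Thus $S_\gamma\le S_{4\pi}<\infty$ for all $\gamma\le4\pi$.

### 2.5. Sharpness

Let $B$ be a ball of small radius $r$. Put $\ell=\log(1/|B|)$ and $w=T(\mathbf 1_B/|B|)$. On $B\times B$ we have $P\ge\log(2r)^{-2}\ge\ell-C$. So $w\ge\ell-C$ on $B$ by (2), while $\|w\|^2=|B|^{-1}\int_Bw\le\ell+C$ by (3).

The unit vector $u=w/\|w\|\in H$ therefore satisfies $u^2\ge(\ell-C)^2/(\ell+C)\ge\ell-3C$ on $B$. For $\beta>1$,
$$
S_{4\pi\beta}\ge\int_Be^{\beta u^2}\ge e^{(\beta-1)\ell-3\beta C}\longrightarrow\infty\qquad\text{as }r\to0.
$$
This completes the proof of Theorem 1. ∎

**Remark.** The mean value $\bar u$ of $u\in H$ equals $-\int K(u-\bar u)$. The Poincaré inequality therefore gives $\lambda>0$, so $\alpha=0$ is always allowed. This is the case from which Yang deduces his topological criterion and his lower bound for the modified Liouville energy [17, Theorems 2 and 4].

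## 3. Complement: existence of extremals

**Theorem 4.** *For $\alpha<\lambda$ and $\gamma\le4\pi$, the supremum $S_\gamma$ is attained.*

When $K$ is the Gaussian curvature, this is [17, Theorem 3].

We follow the strategy of Carleson and Chang [6]: bound the value of concentrating sequences, and exceed that bound with a test function. Iula and Mancini [10] derived such a bound from Onofri's inequality. We use the dual form of Onofri's inequality, together with Lemma 3. Entropy duality is also applied to Moser–Trudinger extremals in the recent preprint [18].

The dual form is the **logarithmic Hardy–Littlewood–Sobolev inequality** of Carlen–Loss [5] and Beckner [4]. It states that every bounded, compactly supported probability density $\rho$ on $\mathbb R^2$ satisfies
$$
J_0(\rho):=\iint_{\mathbb R^2\times\mathbb R^2}\rho(x)\rho(y)\log|x-y|^{-2}\,dx\,dy-\int_{\mathbb R^2}\rho\log\rho\,dx\ \le\ 1+\log\pi.\tag{6}
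$$
Moreover, $J_0(\rho_*)=1+\log\pi$ for $\rho_*(x)=\pi^{-1}(1+|x|^2)^{-2}$. The functional $J_0$ is invariant under mass-preserving dilations.

### 3.1. Densities on a small ball

Fix $p\in\Sigma$ and write $B_r=B_r(p)$. Since $P\to+\infty$ near the diagonal, (2) gives $r_0>0$ such that
$$
Tf\ge\int f\ \text{ on }B_{r_0}\quad\text{for every bounded } f\ge0\text{ vanishing outside }B_{r_0}.\tag{7}
$$
Let $\mathcal D_r$ be the set of bounded probability densities on $\Sigma$ that vanish outside $B_r$. Put
$$
J(\rho)=\|T\rho\|^2-\int\rho\log\rho .
$$

**Lemma 5.** *There is $\Lambda_p\in\mathbb R$ such that, for all small $r$:*

1. *$J(\rho)\le\Lambda_p+C\sqrt r$ for every $\rho\in\mathcal D_r$;*
2. *$J(\rho)\ge\Lambda_p-C\sqrt r$ for some $\rho\in\mathcal D_r$ with $0<\rho\le Cr^{-4}$ on $B_r$.*

*Proof.* Put $b(\rho)=\int\rho\,(T-P)\rho$. For $\rho,\rho'\in\mathcal D_r$, the symmetry of $T-P$ and the Hölder bound (2) give
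$$
|b(\rho)-b(\rho')|=\Big|\int(\rho-\rho')\,(T-P)(\rho+\rho')\Big|\le C\sqrt r .
$$
The sets $\mathcal D_r$ are nested, so there is a number $a$ with $|b(\rho)-a|\le C\sqrt r$ on $\mathcal D_r$.

In normal coordinates on $B_r$ we have $d(x,y)=(1+O(r^2))|x-y|$ and $dv_g=(1+O(r^2))\,dx$. Write $\rho\,dv_g=\tilde\rho\,dx$. Since $\|T\rho\|^2=\int\rho\,P\rho+b(\rho)$, we obtain
$$
J(\rho)=J_0(\tilde\rho)+a+O(\sqrt r)\quad\text{uniformly on }\mathcal D_r .
$$
By (6), part 1 holds with $\Lambda_p=1+\log\pi+a$.

For part 2, consider the probability density $\rho_R=(1+R^{-2})\rho_*\mathbf 1_{\{|x|<R\}}$ with $R$ large. We have
$$
|\log\rho_*(x)|+\int_{\mathbb R^2}\big|\log|x-y|\big|\,\rho_*(y)\,dy\le C\log(2+|x|)
$$
and
$$
\int_{|x|>R}\rho_*(x)\log(2+|x|)\,dx=O(R^{-2}\log R).
$$
Hence $J_0(\rho_R)=J_0(\rho_*)+O(R^{-2}\log R)$. Now take $\tilde\rho(x)=r^{-4}\rho_{1/r}(x/r^2)$. ∎

### 3.2. Proof of Theorem 4

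For $\gamma\le0$, the function $u=0$ is extremal. For $\gamma=4\pi\beta>0$, take a maximizing sequence $u_i$ for $\int e^{\beta u^2}$ in the unit ball of $H$. After passing to a subsequence, $u_i\to u$ weakly in $H$, strongly in $L^2$, and almost everywhere.

If $\beta<1$, then $e^{\beta u_i^2}$ is bounded in $L^{1/\beta}$ by Theorem 1, so $u$ is extremal by Vitali's theorem. From now on let $\beta=1$, and put $Z=S_{4\pi}-|\Sigma|$.

**Step 1: $Z>e^{\Lambda_p}$ for every $p$.** Take $\rho$ as in part 2 of Lemma 5, and put $v=T\rho/\|T\rho\|$. Then $\int v^2\rho\ge(\int v\rho)^2=\|T\rho\|^2$. By Jensen's inequality,
$$
\log\int_{B_r}e^{v^2}\ge\int_{B_r}(v^2-\log\rho)\rho\ge J(\rho)\ge\Lambda_p-C\sqrt r .
$$
Also $\|T\rho\|^2=J(\rho)+\int\rho\log\rho\le C\log(1/r)$, and $T\rho\ge1$ on $B_{r_0}$ by (7). Using $e^{v^2}\ge1+v^2$ outside $B_r$, we find $c>0$, independent of $r$, with
$$
\int e^{v^2}\ge e^{\Lambda_p}-C\sqrt r+|\Sigma|-|B_r|+\frac c{\log(1/r)} .
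$$
For small $r$ this exceeds $|\Sigma|+e^{\Lambda_p}$.

**Step 2: if $u\neq0$, then $u$ is extremal.** This is an argument of Lions [12]. It rests on the following observation.

> $(*)$ Suppose that $v_i\in H$, that $\limsup\|v_i\|<1$, and that $u_i-v_i$ is uniformly bounded on a measurable set $D$. Then $e^{u_i^2}\to e^{u^2}$ in $L^1(D)$.

To prove it, choose $q>1$ with $\|qv_i\|\le1$ for large $i$. On $D$ we have $qu_i^2\le(qv_i)^2+M$, with $M$ independent of $i$. By Theorem 1, $e^{u_i^2}$ is bounded in $L^q(D)$ for large $i$, and Vitali's theorem applies.

If $u\ne0$, choose a smooth $\phi\in H$ with $\|u-\phi\|<\|u\|$. Then
$$
\limsup\|u_i-\phi\|^2\le1-\|u\|^2+\|u-\phi\|^2<1 .
$$
Apply $(*)$ with $v_i=u_i-\phi$ and $D=\Sigma$.

**Step 3: $u=0$ is impossible.** Suppose that $u=0$. Along a subsequence, the measures $\frac1{4\pi}|\nabla u_i|^2dv_g$ converge weakly to a measure $\mu$ of mass at most $1$. Choose $p$ in its support, or arbitrarily if $\mu=0$.

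Fix a small $r<r_0$. Let $\zeta:\Sigma\to[0,1]$ be smooth, equal to $0$ near $p$ and to $1$ outside $B_r$. The functions $v_i=\zeta u_i-\int K\zeta u_i\in H$ satisfy $\|v_i\|^2\to\int\zeta^2d\mu<1$. By $(*)$, $e^{u_i^2}\to1$ in $L^1(\Sigma\setminus B_r)$.

Fix $n\geq1$ with $\varepsilon_n<Z$, and form the sets $E_k$ and numbers $t_k$ of Section 2.3 for $u_i$. Put
$$
F_i=B_r\cap\bigcup_{k\ge n,\ t_k\le n}E_k,\qquad Z_i=\int_{F_i}e^{u_i^2}.
$$
The integral of $e^{u_i^2}-1$ over $\Sigma$ tends to $Z$. Its integral over $\Sigma\setminus B_r$ tends to $0$, and so does its integral over $\{u_i^2<n\}$, by dominated convergence. By (5), the sets $E_k$ with $t_k>n$ contribute at most $\varepsilon_n$. Hence
$$
\liminf Z_i\ge Z-\varepsilon_n>0.\tag{8}
$$

By Lemma 3, there are integers $j_i\geq n$ with $j_i\le u_i^2\le j_i+8n+1$ on $F_i$. Since $|F_i|\le\|u_i\|_2^2\to0$, (8) forces $j_i\to\infty$. So the oscillation of $|u_i|$ on $F_i$ tends to $0$. For the density $\rho_i=Z_i^{-1}e^{u_i^2}\mathbf 1_{F_i}\in\mathcal D_r$, this gives
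$$
\int u_i^2\rho_i=\Big(\int|u_i|\rho_i\Big)^2+o(1).
$$
Put $\rho_i^\pm=\rho_i\mathbf 1_{\{\pm u_i>0\}}$. By (7), $\langle T\rho_i^+,T\rho_i^-\rangle\ge0$. Therefore
$$
\int|u_i|\rho_i=\langle u_i,T\rho_i^+-T\rho_i^-\rangle\le\|T\rho_i^+-T\rho_i^-\|\le\|T\rho_i\| .
$$
On $F_i$ we have $\log Z_i=u_i^2-\log\rho_i$. Integrating this identity against $\rho_i$ and using Lemma 5, we get
$$
\log Z_i\le J(\rho_i)+o(1)\le\Lambda_p+C\sqrt r+o(1).
$$
Let $i\to\infty$, then $n\to\infty$, then $r\to0$. With (8) this gives $Z\le e^{\Lambda_p}$, contradicting Step 1. ∎

## References

1. D. R. Adams, *A sharp inequality of J. Moser for higher order derivatives*, Ann. of Math. 128 (1988), 385–398.
2. D. R. Adams and L. I. Hedberg, *Function Spaces and Potential Theory*, Springer, 1996.
3. T. Aubin, *Some Nonlinear Problems in Riemannian Geometry*, Springer, 1998.
4. W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993), 213–242.
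5. E. Carlen and M. Loss, *Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$*, Geom. Funct. Anal. 2 (1992), 90–104.
6. L. Carleson and S.-Y. A. Chang, *On the existence of an extremal function for an inequality of J. Moser*, Bull. Sci. Math. 110 (1986), 113–127.
7. W. Chen and C. Li, *Classification of solutions of some nonlinear elliptic equations*, Duke Math. J. 63 (1991), 615–622.
8. L. Fontana, *Sharp borderline Sobolev inequalities on compact Riemannian manifolds*, Comment. Math. Helv. 68 (1993), 415–454.
9. L. Fontana and C. Morpurgo, *Adams inequalities on measure spaces*, Adv. Math. 226 (2011), 5066–5119; arXiv:0906.5103.
10. S. Iula and G. Mancini, *Extremal functions for singular Moser–Trudinger embeddings*, arXiv:1601.05666.
11. Y. Li, *Moser–Trudinger inequality on compact Riemannian manifolds of dimension two*, J. Partial Differential Equations 14 (2001), 163–192.
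12. P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, part 1*, Rev. Mat. Iberoamericana 1 (1985), 145–201.
13. C. Morpurgo and L. Qin, *Sharp Sobolev and Moser–Trudinger inequalities on noncompact Riemannian manifolds with Ricci curvature bounded below*, arXiv:2602.09677.
14. J. Moser, *A sharp form of an inequality by N. Trudinger*, Indiana Univ. Math. J. 20 (1971), 1077–1092.
15. C. Tintarev, *Trudinger–Moser inequality with remainder terms*, J. Funct. Anal. 266 (2014), 55–66; arXiv:1204.5332.
16. Y. Yang, *Extremal functions for Trudinger–Moser inequalities of Adimurthi–Druet type in dimension two*, J. Differential Equations 258 (2015), 3161–3193.
17. Y. Yang, *A Trudinger–Moser inequality on compact Riemannian surface involving Gaussian curvature*, arXiv:1501.07470.
18. *A dual variational principle for the Moser–Trudinger inequality: existence, uniqueness and stability of extremals*, preprint (2026), arXiv:2610.25375.
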